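\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\Q{{\mathbb{Q}}}
\def\coef{{\mathrm{coef}}}
\def\Sz{{\mathrm{Sz}}}
\def\e{\varepsilon}

\begin{document}

\title{Schauder equivalence relations and the Szlenk index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15, 46B15; Secondary 46B03, 46L30}

\begin{abstract}
A Schauder basis of a Banach space $X$ generates an equivalence relation $\R^\N/X$, which is $F_\sigma$ exactly when the basis is boundedly complete. We prove that, for a class of boundedly complete bases, the following are equivalent:
\begin{enumerate}
\item[(1)] the Szlenk indices of the preduals have a countable upper bound;
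\item[(2)] the relations $\R^\N/X$ are all Borel reducible to a single $F_\sigma$ orbit equivalence relation of a Polish group.
\end{enumerate}
In particular, there is no universal $F_\sigma$ orbit equivalence relation.

For boundedly complete bases, $\R^\N/X\le_B\R^\N/Y$ implies $\Sz(X_*,\e)\le\Sz(Y_*,c\e)$ for some $c>0$ and all $\e$. We show that all bases of a reflexive space generate isomorphic relations, which answers the principal question of Ding, and we answer two more of his questions.

Finally, $\R^\N/\ell_p$ is Borel reducible to the equivalence of pure states of a separable non-type I C*-algebra iff $p\le2$.
\end{abstract}
\maketitle

\section{Introduction}

Borel reducibility compares the complexity of classification problems, and quotients of $\R^\N$ by sequence spaces are among its standard benchmarks. Dougherty and Hjorth \cite{DH} proved that, for $p,q\ge1$,
$$\R^\N/\ell_p\le_B\R^\N/\ell_q\iff p\le q,$$
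and Hjorth \cite{hjorth} showed that $\R^\N/c_0$ is incomparable with all of these. Ding \cite{ding} put such results in a common framework. A basis $(x_n)$ of a Banach space $X$ generates the \emph{Schauder equivalence relation} $E(X,(x_n))=\R^\N/\coef(X,(x_n))$, where
$$\coef(X,(x_n))=\{a\in\R^\N:\sum_na(n)x_n\mbox{ converges}\}.$$
Ding proved that $(x_n)$ is boundedly complete iff this relation is $F_\sigma$, iff it is Borel reducible to $\R^\N/\ell_\infty$.

Two problems are left by this work. How much of the geometry of $X$ does the Borel degree remember, and how far does the degree depend on the basis? Earlier nonreducibility results treat particular families, such as Orlicz-type relations \cite{matrai}, $\ell_p$-sums \cite{ding2} and Tsirelson spaces \cite{farah1,ma}. We show that a classical invariant, the Szlenk index, is an obstruction for all boundedly complete bases, and that it works against actions of arbitrary Polish groups.

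If $(x_n)$ is boundedly complete, then $X$ is the dual of the closed span $X_*$ of the biorthogonal functionals, and the Szlenk index $\Sz(X_*)$ is a countable ordinal. Our main result is a transfinite refinement of Ding's theorem.

\begin{theorem}\label{main}
Let $\mathcal C$ be a class of pairs $(X,(x_n))$, where $(x_n)$ is a boundedly complete basis of $X$. The following are equivalent:
\begin{enumerate}
\item[(1)] $\sup\{\Sz(X_*):(X,(x_n))\in\mathcal C\}<\omega_1$;
\item[(2)] some $F_\sigma$ orbit equivalence relation $F$ of a continuous Polish group action satisfies $E(X,(x_n))\le_BF$ for all $(X,(x_n))\in\mathcal C$;
\item[(3)] the same holds for some orbit equivalence relation $F$ of a Borel Polish group action such that $F$ is Borel reducible to an $F_\sigma$ relation.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{nouniversal}
For every $F_\sigma$ orbit equivalence relation $F$ there is a reflexive space $X$ with an unconditional basis $(x_n)$ such that $E(X,(x_n))\not\le_BF$. Hence no $F_\sigma$ orbit equivalence relation is universal, or even maximal, among such relations.
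\end{corollary}

This contrasts with two neighbouring classes. The $F_\sigma$ orbit relations of closed subgroups of $S_\infty$ are essentially countable \cite{HK}, so they have a universal element. Rosendal \cite{rosendal} showed that there is a universal $K_\sigma$ equivalence relation, bireducible with $\R^\N/\ell_\infty$. In the other direction, Wang \cite{wang} recently proved that arbitrary $F_\sigma$ equivalence relations have no Borel upper bound. The relations witnessing Corollary \ref{nouniversal} do have one, namely $\R^\N/\ell_\infty$.

Between Schauder equivalence relations the obstruction is quantitative. It takes the same form as for linear quotient maps.

\begin{theorem}\label{quant}
Let $(x_n)$ and $(y_n)$ be boundedly complete bases of $X$ and $Y$. If $E(X,(x_n))\le_BE(Y,(y_n))$, then there is $c>0$ such that
$$\Sz(X_*,\e)\le\Sz(Y_*,c\e)\quad\mbox{for all }\e>0.$$
\end{theorem}

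For $X=\ell_p$ the left side has order $\e^{-p}$, so the nonreducibility theorem of Dougherty and Hjorth is a special case.

We next turn to the choice of basis. Ding \cite[Question 7.1]{ding} asked whether any two bases of a reflexive space generate bireducible relations, and proved this for $\ell_2$. The answer is positive.

\begin{theorem}\label{basis}
Let $(x_n)$ be a basis of a reflexive space $X$.
\begin{enumerate}
\item[(1)] For any other basis $(x_n')$ of $X$, some linear homeomorphism of $\R^\N$ carries $E(X,(x_n))$ onto $E(X,(x_n'))$.
\item[(2)] If $X$ embeds isomorphically in a space $Y$ with a basis $(y_n)$, then $E(X,(x_n))\le_BE(Y,(y_n))$.
\end{enumerate}
\end{theorem}

Ma \cite{ma} had obtained the conclusion of (2) for subsymmetric bases. For nonreflexive spaces the situation is very different: the boundedly complete bases of $\ell_1$ alone generate a strictly increasing chain of length $\omega_1$ (Corollary \ref{chain}).

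The method also applies to natural classification problems. Farah \cite{farah3} proved that $\R^\N/\ell_2$ is Borel reducible to the unitary equivalence $\sim_A$ of pure states of any separable C*-algebra $A$ which is not of type I. We show that the exponent $2$ is optimal.

\begin{theorem}\label{states}
Let $A$ be a separable C*-algebra and $(x_n)$ a boundedly complete basis of $X$. If $E(X,(x_n))\le_B{\sim_A}$, then $\Sz(X_*,\e)=O(\e^{-2})$ as $\e\to0$. In particular, if $A$ is not of type I and $p\ge1$, then
$$\R^\N/\ell_p\le_B{\sim_A}\iff p\le2.$$
\end{theorem}

Lastly, we answer Questions 7.2 and 7.3(II) of \cite{ding} in the negative.

\begin{theorem}\label{examples}
\begin{enumerate}
\item[(1)] There is a symmetric basis whose relation lies above neither $\R^\N/\ell_1$ nor $\R^\N/c_0$.
\item[(2)] The coefficient space of the Haar basis of $L_1$ is ${\bf\Pi}^0_3$-complete, but its relation does not lie above $\R^\N/c_0$.
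\end{enumerate}
\end{theorem}

Several of our tools have precedents. Ordinal indices were used against universal Banach spaces by Szlenk \cite{szlenk}, Bourgain \cite{bourgain} and Bossard \cite{bossard}. The Szlenk index was studied under uniform homeomorphisms in \cite{GKL}, and weakly sequentially continuous nonlinear embeddings were studied in \cite{braga}. Our Baire category constructions descend from those of \cite{DH,hjorth}. Theorem \ref{basis} rests on a variant of a lemma of Grivaux \cite{grivaux}.

Section 2 fixes notation, and Section 3 proves Theorem \ref{basis}. Section 4 contains three lemmas on which the Szlenk estimates depend. Theorem \ref{main} is proved in Section 5, Theorems \ref{quant} and \ref{states} in Section 6, and Theorem \ref{examples} in Section 7. Section 8 lists some remaining problems.

\section{Preliminaries}

We write $E\le_BF$ if there is a Borel map $\theta$ with $a\mathrel{E}b\iff\theta(a)\mathrel{F}\theta(b)$, and $E<_BF$ if moreover $F\not\le_BE$. Our general references are \cite{BK,kechris,LT}. Banach spaces with bases are real and infinite dimensional.

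We identify a space $X$ with a given basis with its coefficient space in $\R^\N$, and write $\R^\N/X$ for its relation. This is the orbit relation of the continuous translation action of $X$. Rescaling the basis changes the relation only by a linear homeomorphism, and renorming does not change it. So we assume that bases are normalized and \emph{bimonotone}, meaning that the coordinate projections onto intervals have norm $1$. The projection onto the coordinates below $n$ is $P_n$.

Suppose that the basis is boundedly complete. Then $X=(X_*)^*$, the closed unit ball $B_X$ is compact in $\R^\N$, and on bounded sets the weak$^*$ topology is the product topology. For a weak$^*$ compact $K\subseteq X$, let
$$s_\e K=\{x\in K:{\rm diam}(U\cap K)>\e\mbox{ for every weak$^*$ open }U\ni x\}.$$
Define $s_\e^\xi K$ by iteration, taking intersections at limit ordinals. Then $\Sz(X_*,\e)$ is the least $\xi$ with $s_\e^\xi B_X=\emptyset$, and $\Sz(X_*)=\sup_\e\Sz(X_*,\e)$. These ordinals are countable because $X$ is separable. Renorming only rescales $\e$ by a bounded factor, which affects none of our statements. For $X=\ell_p$ we have $s_\e B_X=(1-(\e/2)^p)^{1/p}B_X$ when $\e<2$, and $\Sz(X_*,\e)$ has order $\e^{-p}$.

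Let $\Omega=\Q^\N$, with the product of the \emph{discrete} topologies. For a finite rational sequence $t$, let $N_t\subseteq\Omega$ be the set of its extensions. Let $\Gamma$ be the group of finitely supported rational sequences, and let $\Gamma_n$ consist of those vanishing below $n$. Thus $N_t+\Gamma_{|t|}=N_t$. Also, whenever $w_k\in\Gamma_k$, we have $b+w_k\to b$ in $\Omega$, regardless of the norms of the $w_k$.

Let $G$ be a Polish group acting on a standard Borel space $Z$ in a Borel way. For $A\subseteq Z$ and open $U\subseteq G$, the set $A^{\triangle U}$ consists of all $p$ such that $gp\in A$ for nonmeager many $g\in U$. We use the following known facts.
\begin{enumerate}
\item[(F1)] Given countably many Borel sets $A\subseteq Z$ and a countable basis of $G$, there is a Polish topology on $Z$, with the same Borel sets, for which the action is continuous and all $A^{\triangle U}$ with $U$ basic are open \cite[Chapter 5]{BK}.
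\item[(F2)] Suppose that $Z$ is Polish, the action is continuous, and $B\subseteq Z$ is an invariant $F_\sigma$ set. Then there is a finer Polish topology for which the action is continuous, $B$ is open, and every open set is $F_\sigma$ in the original topology \cite{hjorth2}.
\item[(F3)] For a continuous transitive action on a Polish space, each map $g\mapsto gp$ is open (Effros's theorem, see \cite{BK}).
\item[(F4)] The order types of an analytic set of well-orders on $\N$ are bounded below $\omega_1$ \cite{kechris}.
\end{enumerate}

\section{Changing the basis}

Grivaux \cite{grivaux} showed that any two dense subspaces of countable dimension in a separable Banach space are related by an automorphism. We need some control of the adjoint.

\begin{lemma}\label{backforth}
Let $W$ be a separable Banach space, and let $Y\subseteq W^*$ be a closed subspace separating the points of $W$. Let $D,D'\subseteq W$ be dense subspaces of countably infinite dimension. Then there is an automorphism $S$ of $W$ with $S(D)=D'$ and $S^*(Y)=Y$.
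\end{lemma}

\begin{proof}
We construct operators $S_n$ and increasing finite dimensional subspaces $A_n\subseteq D$, starting from $S_0=I$ and $A_0=\{0\}$. We require that $S_n(A_n)\subseteq D'$, and that $S_{n+1}-S_n$ vanishes on $A_n$, has norm at most $2^{-n-2}$, and has the form $g\otimes v$ with $g\in Y$. In particular, every $S_n$ is invertible.

To add a vector $d\in D\setminus A_n$, choose $g\in Y$ vanishing on $A_n$ with $g(d)=1$. Choose $d'\in D'$ very close to $S_nd$, and put $S_{n+1}=S_n+g\otimes(d'-S_nd)$.

To add a vector $d'\in D'\setminus S_n(A_n)$ to the image, let $v=S_n^{-1}d'$. Choose $g\in Y$ vanishing on $A_n$ with $g(v)=1$. Choose $d\in D$ very close to $v$, and put $S_{n+1}=S_n+g(d)^{-1}g\otimes(d'-S_nd)$.

In both cases $S_{n+1}d=d'$, and we let $A_{n+1}=A_n+\R d$. Alternate these steps so as to exhaust Hamel bases of $D$ and $D'$. The limit $S$ satisfies $\|S-I\|\le1/2$ and $S(D)=D'$. The range of $(S-I)^*$ lies in $Y$. Hence both $S^*$ and $(S^*)^{-1}=I-(S-I)^*(S^*)^{-1}$ preserve $Y$.
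\end{proof}

\begin{theorem}\label{linear}
\begin{enumerate}
\item[(1)] Suppose that the biorthogonal functionals of two bases of $X$ have the same closed span. Then a linear homeomorphism of $\R^\N$ maps one coefficient space onto the other.
\item[(2)] Let $(x_n)$ be a boundedly complete basis of $X$, and $(y_n)$ any basis of $Y$. Let $T:X\to Y$ be an isomorphic embedding with $y_n^*\circ T\in X_*$ for all $n$. Then there is a continuous linear reduction of $E(X,(x_n))$ to $E(Y,(y_n))$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a basis $(y_n)$ of $Y$, let $D={\rm span}\{y_n^*\}$ and $W=\overline D$. Then $Y$ embeds in $W^*$ as a closed subspace separating points. We identify $\R^\N$ with the algebraic dual of $D$, under pointwise convergence, by $a(y_n^*)=a(n)$. The coefficient space then consists of the restrictions to $D$ of elements of $Y$.

(1) Apply Lemma \ref{backforth} to the two linear spans, with $Y=X$. The map $a\mapsto a\circ S$ is the required homeomorphism.

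(2) Define $q:W\to X_*$ by $q(v)=v\circ T$. Its adjoint is $T$ followed by the embedding $Y\to W^*$. This is bounded below, so $q$ is onto. Let $D'$ be spanned by a countable dense subset of $\ker q$ together with one preimage of each $x_n^*$. Then $D'$ is dense in $W$, and $q(D')={\rm span}\{x_n^*\}$.

Take $S$ from Lemma \ref{backforth}. For a linear functional $a$ on ${\rm span}\{x_n^*\}$, put $\theta(a)=a\circ q\circ S|_D$. This defines a continuous linear map $\theta:\R^\N\to\R^\N$. Since $S^*(Y)=Y$, we have $\theta(a)\in Y$ iff $a\circ q|_{D'}$ is the restriction of an element of $Y$.

If $a\in X$, then $Ta$ is such an element. Conversely, suppose that $g\in W^*$ extends $a\circ q|_{D'}$. It vanishes on a dense subset of $\ker q$, so $g=x\circ q$ for some $x\in(X_*)^*=X$. Then $a=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
Every basis of a reflexive space $X$ is shrinking and boundedly complete. So its biorthogonal functionals span a dense subspace of $X^*$, and both parts of Theorem \ref{linear} apply.
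\end{proof}

\section{Three lemmas}

In the first two lemmas, $X$ is a space with a basis and a Polish group $G$ acts continuously on a Polish space $Z$. We assume that the orbit relation $F$ is $F_\sigma$, and that $\theta$ is a Borel reduction of $\R^\N/X$ to $F$. Let $\mathcal V$ be a countable basis of open neighbourhoods of $1_G$. For $z\in\Gamma$ and $V\in\mathcal V$, consider the Borel set
$$A(z,V)=\{b\in\Omega:\theta(b+z)\in\overline{V\theta(b)}\}.$$

Countably many Borel maps from $\Omega$ to separable metric spaces are simultaneously continuous on a dense $G_\delta$ set \cite[(8.38)]{kechris}. Intersecting translates, we can therefore fix a $\Gamma$-invariant dense $G_\delta$ set $C\subseteq\Omega$ such that $\theta|_C$ is continuous and each $A(z,V)\cap C$ is open in $C$. In Section 6 we also require countably many further Borel maps to be continuous on $C$. Write $C=\bigcap_kO_k$ with each $O_k$ open, and put $C_t=C\cap N_t$.

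The first lemma says that a small ball is mapped into a single closed piece of $F$.

\begin{lemma}\label{upper}
Let $R_0,R_1,\dots$ be closed subsets of $Z^2$ covering $F$. Then there are a finite sequence $t$, an element $u\in\Gamma$, and numbers $m$ and $r>0$ such that
$$(\theta(b-u),\theta(b+z))\in R_m$$
for all $b\in C_t$ and all $z\in\Gamma_{|t|}$ with $\|z\|\le r$.
\end{lemma}

\begin{proof}
Suppose not. We construct sequences $t_0\subsetneq t_1\subsetneq\cdots$ and elements $u_k\in\Gamma$ supported below $|t_k|$, starting with $t_0=\emptyset$ and $u_0=0$.

Given $t_k$ and $u_k$, there are $b\in C_{t_k}$ and $z\in\Gamma_{|t_k|}$ with $\|z\|\le2^{-k}$ and $(\theta(b-u_k),\theta(b+z))\notin R_k$. Put $u_{k+1}=u_k+z$, so that $(b+z)-u_{k+1}=b-u_k$. Let $t_{k+1}$ be an initial segment of $b+z$, long enough to cover the support of $z$ and to ensure the following:
\begin{itemize}
\item $N_{t_{k+1}}$ and $N_{t_{k+1}}-u_{k+1}$ are contained in $O_k$;
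\item $\theta(C_{t_{k+1}}-u_{k+1})\times\theta(C_{t_{k+1}})$ is disjoint from $R_k$.
\end{itemize}
This is possible because $\theta|_C$ is continuous and $R_k$ is closed.

Let $b=\bigcup_kt_k$ and $u=\lim_ku_k\in X$. Then $b\in N_{t_k}$ and $b-u\in N_{t_k}-u_k$ for every $k$. Hence $b$ and $b-u$ belong to $C$, and the pair of their images lies in no $R_k$. But $b$ and $b-u$ are equivalent, a contradiction.
\end{proof}

The second lemma says that large steps remain large in the orbit.

\begin{lemma}\label{lower}
For every $t$ and every $\e>0$, there are $t'\supseteq t$ and $V\in\mathcal V$ such that
$$\theta(b+z)\notin\overline{V\theta(b)}$$
for all $b\in C_{t'}$ and all $z\in\Gamma_{|t'|}$ with $\|z\|\ge\e$.
\end{lemma}

\begin{proof}
Write $F=\bigcup_mR_m$ with each $R_m$ closed. By the Baire category theorem in $G$, the set $C_t$ is covered by the relatively closed sets
$$\{b\in C_t:(\theta(b),g\theta(b))\in R_m\mbox{ for all }g\in U\},$$
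where $m\in\N$ and $U$ ranges over a countable basis of nonempty open subsets of $G$. One of these sets contains $C_{t_0}$ for some $t_0\supseteq t$. For the corresponding $U$, fix $g\in U$ and put $V_0=g^{-1}U$. Then
\begin{equation}\label{inorbit}
\overline{V_0\theta(b)}\subseteq G\theta(b)\quad\mbox{for all }b\in C_{t_0}.
\end{equation}
Choose $V_k\in\mathcal V$ for $k\ge1$ with $V_k^2\subseteq V_{k-1}$. Then $V_1\cdots V_k\subseteq V_0$ for every $k$.

Suppose that the lemma fails. Given $t_{k-1}$, there are $z_k\in\Gamma_{|t_{k-1}|}$ with $\|z_k\|\ge\e$ and a point of $C_{t_{k-1}}\cap A(z_k,V_k)$. Let $t_k$ be an initial segment of this point, long enough to cover the support of $z_k$ and to ensure that
$$C_{t_k}\subseteq A(z_k,V_k),\qquad N_{t_k}\cup(N_{t_k}+z_1+\dots+z_k)\subseteq O_0\cap\dots\cap O_k.$$
Let $b=\bigcup_kt_k$ and $b'=b+\sum_kz_k$, where the sum is coordinatewise. Both points lie in $C$.

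For $j\le k$, the point $b+z_{j+1}+\dots+z_k$ lies in $C_{t_j}$. Therefore
$$\theta(b+z_j+\dots+z_k)\in\overline{V_j\,\theta(b+z_{j+1}+\dots+z_k)}.$$
By continuity of the action, $p\in\overline{Vq}$ and $q\in\overline{V'q'}$ imply $p\in\overline{VV'q'}$. It follows that $\theta(b+z_1+\dots+z_k)\in\overline{V_0\theta(b)}$ for all $k$. Passing to the limit and using \eqref{inorbit}, we get $\theta(b')\in G\theta(b)$. However, the $z_k$ are successive blocks of norm at least $\e$, so $b'-b\notin X$. This is a contradiction.
\end{proof}

The third lemma realizes the Szlenk derivation by finitely supported steps.

\begin{lemma}\label{system}
Let the basis of $X$ be boundedly complete, let $s_\e^\xi B_X\ne\emptyset$, and let $n\in\N$. Then there is a decreasing family $(D_\eta)_{\eta\le\xi}$ of subsets of $\Gamma_n$, each containing $0$, such that:
\begin{enumerate}
\item[(a)] $\|z\|<3$ for all $z\in D_0$;
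\item[(b)] if $\zeta<\eta\le\xi$ and $z\in D_\eta$, then for every $k$ there is $w_k\in\Gamma_k\cap\Gamma_n$ with $\|w_k\|>\e/3$ and $z+w_k\in D_\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in s_\e^\xi B_X$, and put
$$D_\eta=\{z\in\Gamma_n:{\rm dist}(x+z,s_\e^\eta B_X)<1\}.$$
Clause (a) is clear. For (b), we may assume that $k\ge n$. Choose $y\in s_\e^\eta B_X$ with $\|x+z-y\|<1$. There are $y_j\in s_\e^\zeta B_X$ converging weak$^*$ to $y$ with $\|y_j-y\|>\e/2$. Since $\|P_k(y_j-y)\|\to0$, the distance from $y_j-y$ to $\Gamma_k$ tends to $0$. For large $j$ we can therefore choose $w_k\in\Gamma_k$ so close to $y_j-y$ that $\|w_k\|>\e/3$ and $\|x+z+w_k-y_j\|<1$.
\end{proof}

\section{$F_\sigma$ orbit equivalence relations}

We first show that a closed subset of an $F_\sigma$ orbit is locally small with respect to the group.

\begin{lemma}\label{fragment}
Let $G$ act continuously on a Polish space $Z$, and suppose that the orbit $Gp$ is $F_\sigma$. Let $P$ be a nonempty set with $\overline P\subseteq Gp$, and let $V$ be a neighbourhood of $1_G$. Then there are $q\in P$ and an open set $O\ni q$ with $P\cap O\subseteq Vq$.
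\end{lemma}

\begin{proof}
Choose an open $W\ni1_G$ with $WW^{-1}\subseteq V$. Apply (F2) to the orbit. In the finer topology the orbit is open, hence Polish. By (F3), every set $Wgp$ is then open in that topology, and so it is $F_\sigma$ in the original one.

Countably many sets $Wgp$ cover $\overline P$. By the Baire category theorem, one of them contains a nonempty set $O\cap\overline P$ with $O$ open. Any $q\in P\cap O$ is as required.
\end{proof}

\begin{theorem}\label{bounded}
Let $F$ be an $F_\sigma$ orbit equivalence relation of a continuous action of a Polish group $G$ on a Polish space $Z$. There is $\alpha<\omega_1$ such that $\Sz(X_*)\le\alpha$ for every space $X$ with a boundedly complete basis satisfying $\R^\N/X\le_BF$.
\end{theorem}

\begin{proof}
Write $F=\bigcup_mR_m$ with each $R_m$ closed, and let $R_m(p)=\{q:(p,q)\in R_m\}$. Say that a countable linear order $(I,\prec)$ is \emph{realized} if there are $m\in\N$, $p\in Z$, $V\in\mathcal V$, and nonempty countable sets $P_i\subseteq R_m(p)$ for $i\in I$, such that
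\begin{equation}\label{realized}
i\prec j\mbox{ and }q\in P_j\quad\Longrightarrow\quad q\in\overline{P_i\setminus\overline{Vq}}.
\end{equation}
The relation $q'\in\overline{Vq}$ is Borel, since it can be tested with basic open subsets of $Z$ and a countable dense subset of $V$. Coding each $P_i$ by a sequence, we see that the realized orders on $\N$ form an analytic set.

Every realized order is a well-order. Indeed, suppose that $i_0\succ i_1\succ\cdots$, and let $P=\bigcup_kP_{i_k}$. Then $\overline P\subseteq R_m(p)\subseteq Gp$, and every $q\in P$ is a limit of points of $P\setminus Vq$. This contradicts Lemma \ref{fragment}. By (F4), there is an infinite $\alpha<\omega_1$ exceeding all realized ordinals.

Now let $\theta$ reduce $\R^\N/X$ to $F$, and suppose that $s_\e^\xi B_X\ne\emptyset$. Take $t,u,m,r$ from Lemma \ref{upper}, and a rational $\lambda$ with $0<3\lambda\le r$. Apply Lemma \ref{lower} to $t$ and $\lambda\e/3$, obtaining $t'$ and $V$. Take $(D_\eta)_{\eta\le\xi}$ from Lemma \ref{system} with $n=|t'|$. Fix $b\in C_{t'}$ and put
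$$p=\theta(b-u),\qquad P_\eta=\theta(b+\lambda D_\eta).$$
By Lemma \ref{upper} and clause (a), $P_\eta\subseteq R_m(p)$.

Let $\zeta<\eta$ and $z\in D_\eta$, and take $w_k$ from clause (b). The points $\theta(b+\lambda z+\lambda w_k)$ belong to $P_\zeta$ and converge to $q=\theta(b+\lambda z)$. Since $b+\lambda z\in C_{t'}$, Lemma \ref{lower} shows that they lie outside $\overline{Vq}$. So \eqref{realized} holds, and $\xi+1$ is realized. Hence $\Sz(X_*,\e)\le\alpha$ for every $\e$.
\end{proof}

For the converse we compare the Szlenk index with the rank of a tree of blocks. Comparisons of this kind appear in \cite{AJO,bossard}. Let $T(X,\e)$ be the tree of finite sequences $(w_1,\dots,w_k)$ of successive blocks in $\Gamma$ with all $\|w_i\|>\e$ and $\|w_1+\dots+w_k\|<1$.

\begin{lemma}\label{tree}
If the basis of $X$ is boundedly complete, then every $T(X,\e)$ is well founded, and its root has rank less than $\omega\cdot\Sz(X_*)$. Otherwise $T(X,\e)$ is ill founded for some rational $\e>0$.
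\end{lemma}

\begin{proof}
An infinite branch gives a divergent series with bounded partial sums. Conversely, such a series can be scaled and perturbed in $\ell_1$ so that its coefficients are rational and its partial sums have norm less than $1$. Cutting it into blocks gives a branch.

Suppose that the basis is boundedly complete. We prove by induction on $\xi$ that, if a node has sum $z$ and rank at least $\omega\cdot\xi$, then some point of $s_{\e/2}^\xi B_X$ agrees with $z$ up to the end of the support of $z$. For $\xi=0$ take $z$ itself. Limit stages follow by compactness.

Suppose that the rank is at least $\omega\cdot(\xi+1)$. For each $N$, the node has an extension by $N$ more blocks which has rank at least $\omega\cdot\xi$. Let $p_N\in s_{\e/2}^\xi B_X$ be the corresponding point. Its restriction to some interval beginning at $N-1$ or later has norm greater than $\e$. Let $p\in s_{\e/2}^\xi B_X$ be the weak$^*$ limit of a subsequence. The tails of $p$ tend to $0$ in norm, so $\|p_N-p\|>\e/2$ for all large $N$. Thus $p\in s_{\e/2}^{\xi+1}B_X$, and $p$ agrees with $z$ as required. Applying this to the root gives the bound.
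\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (2)$\Rightarrow$(1) is Theorem \ref{bounded}, and (2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(2). Pulling back an $F_\sigma$ relation, write $F=\bigcup_mR_m$, where the complement of $R_m$ is a countable union of Borel rectangles $A_{mi}\times B_{mi}$. Apply (F1) to all the sets $A_{mi}$ and $B_{mi}$. For nonempty basic open $U,U'\subseteq G$, let $R_m^{U,U'}$ be the set of $(p,q)$ such that $(gp,hq)\in R_m$ for comeager many $(g,h)\in U\times U'$. Its complement is $\bigcup_iA_{mi}^{\triangle U}\times B_{mi}^{\triangle U'}$, so it is closed. By invariance and the Baire category theorem, $F$ is the union of the sets $R_m^{U,U'}$. So $F$ is $F_\sigma$ in the new topology.

(1)$\Rightarrow$(2). Let $\mathcal N\subseteq\R^\Gamma$ be the compact set of norms $\nu$ on $\Gamma$ for which the unit vectors are normalized and bimonotone. Let $X_\nu$ be the corresponding completion. Choose a countable $\alpha$ bounding the indices in (1). Let $\mathcal N_\alpha$ be the set of $\nu$ such that, for every rational $\e>0$, the tree $T(X_\nu,\e)$ is well founded with root of rank at most $\omega\cdot\alpha$. This set is Borel, so we may give it a finer Polish topology. By Lemma \ref{tree}, it consists of boundedly complete norms and represents every member of $\mathcal C$.

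Enumerate $\Gamma\setminus\{0\}$ as $(z_j)$, and let $\ell_1$ act on $\mathcal N_\alpha\times\R^\N$ by
$$c\cdot(\nu,a)=\Big(\nu,\ a+\sum_jc(j)\frac{z_j}{\nu(z_j)}\Big).$$
The action is continuous, because $|z_j(i)|\le\nu(z_j)$. The vectors $z_j/\nu(z_j)$ are dense in the unit sphere of $X_\nu$, so the orbits are the sets $\{\nu\}\times(a+X_\nu)$. Hence $a\mapsto(\nu,a)$ reduces $\R^\N/X_\nu$ to the orbit relation. By bounded completeness, that relation is the union over $m$ of the closed sets
$$\{((\nu,a),(\nu,a')):\sup_n\nu(P_n(a-a'))\le m\}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{nouniversal}]
Szlenk \cite{szlenk} constructed reflexive spaces of arbitrarily large countable index. They are iterated $\ell_1$- and $\ell_2$-sums of copies of $\ell_2$, so they have unconditional bases. By Theorem \ref{bounded}, the dual $X$ of one of them satisfies $\R^\N/X\not\le_BF$. The product of $F$ and $\R^\N/X$ is then an $F_\sigma$ orbit relation strictly above $F$.
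\end{proof}

\section{Quantitative estimates}

Lemma \ref{lower} gives no control of how $V$ depends on $\e$. We recover a linear dependence by applying the lemma at one scale only, dividing a long step into equal short ones, and moving the base point to the short step with the largest image.

\subsection{Reductions between Schauder equivalence relations}

\begin{proof}[Proof of Theorem \ref{quant}]
Let $\theta$ be the reduction. For $b\in\Omega$ and $z\in\Gamma$, put
$$\Phi(b,z)=\theta(b+z)-\theta(b)\in Y.$$
For fixed $z$ this is a Borel map into the separable normed space $Y$. So we may choose $C$ such that every $\Phi(\cdot,z)$ is norm continuous on $C$.

Apply Lemma \ref{upper} with $R_m=\{(p,q):p-q\in mB_Y\}$, where we may take $m\ge1$. Both $\theta(b)$ and $\theta(b+z)$ are within $m$ of $\theta(b-u)$. Then apply Lemma \ref{lower} with $\e=1$. We obtain a finite sequence $t$, a rational $\lambda\in(0,1]$, and $\delta>0$ such that, for all $b\in C_t$ and $z\in\Gamma_{|t|}$,
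\begin{equation}\label{bounds}
\|z\|\le3\lambda\Rightarrow\|\Phi(b,z)\|\le2m,\qquad\|z\|\ge1\Rightarrow\|\Phi(b,z)\|>\delta.
\end{equation}

The theorem is trivial for $\e>2$. Let $\e\le2$, and suppose that $s_\e^\xi B_X\ne\emptyset$. Take $(D_\eta)_{\eta\le\xi}$ from Lemma \ref{system} with $n=|t|$. Put
$$M=\lceil3/(\lambda\e)\rceil\le5/(\lambda\e),\qquad\e'=\delta/(2M).$$
We claim that, for all $\eta\le\xi$,
$$\Phi(b,z)\in s_{\e'}^\eta(2mB_Y)\quad\mbox{whenever }b\in C_t\mbox{ and }z\in\lambda D_\eta.$$

For $\eta=0$ this is \eqref{bounds}. Let $\eta>0$, and assume the claim for smaller ordinals. It suffices to show that $\Phi(b,z)\in s_{\e'}^{\zeta+1}(2mB_Y)$ for each $\zeta<\eta$.

Choose $w_k\in\Gamma_k\cap\Gamma_{|t|}$ with $\|w_k\|>\lambda\e/3$ and $z+w_k\in\lambda D_\zeta$. Then $\|Mw_k\|\ge1$, so
$$\delta<\|\Phi(b,Mw_k)\|\le\sum_{j<M}\|\Phi(b+jw_k,w_k)\|.$$
Choose $j_k<M$ such that the point $b_k=b+j_kw_k\in C_t$ satisfies
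\begin{equation}\label{step}
\|\theta(b_k+w_k)-\theta(b_k)\|>\delta/M.
\end{equation}
Both $b_k$ and $b_k+w_k$ converge to $b$ in $\Omega$.

Put $y_k=\Phi(b_k,z+w_k)$. By the inductive hypothesis, $y_k$ and $\Phi(b,z)$ belong to $s_{\e'}^\zeta(2mB_Y)$. By continuity of $\theta|_C$, the sequence $y_k$ converges to $\Phi(b,z)$ coordinatewise, hence weak$^*$. On the other hand,
$$y_k=\Phi(b_k+w_k,z)+\Phi(b_k,w_k),$$
and the first summand converges to $\Phi(b,z)$ in norm. By \eqref{step}, $\|y_k-\Phi(b,z)\|>\e'$ for all large $k$. This proves the claim.

Thus $s_{\e'/(2m)}^\xi B_Y\ne\emptyset$. Since $\e'\ge\delta\lambda\e/10$, the theorem holds with $c=\delta\lambda/(20m)$.
\end{proof}

\begin{corollary}\label{chain}
There are boundedly complete bases $(x_n^\alpha)_n$ of $\ell_1$, for $\alpha<\omega_1$, such that $E(\ell_1,(x_n^\alpha))<_BE(\ell_1,(x_n^\beta))$ whenever $\alpha<\beta$.
\end{corollary}

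\begin{proof}
Let $K_\alpha=[0,\omega^{\omega^\alpha}]$. The dual of $C(K_\alpha)$ is $\ell_1$, so $C(K_\alpha)$ has a shrinking basis \cite{JRZ}. Its biorthogonal functionals form a boundedly complete basis of $\ell_1$ with predual $C(K_\alpha)$. For $\alpha<\beta$, restriction maps $C(K_\beta)$ onto $C(K_\alpha)$, and Theorem \ref{linear}(2) applies to its adjoint. The reduction is strict by Theorem \ref{quant}, since $\Sz(C(K_\alpha))=\omega^{\alpha+1}$ \cite{samuel}.
\end{proof}

\subsection{Pure states}

Adjoining a unit if necessary, let $A$ be a separable unital C*-algebra. Its pure states form a Polish space in the weak$^*$ topology. The unitary group of $A$, with the norm topology, acts on this space continuously by $(v\cdot\varphi)(a)=\varphi(v^*av)$, and the orbit relation is $\sim_A$.

We recall some consequences of Kadison's transitivity theorem (see \cite{GK,pedersen}).
\begin{enumerate}
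\item[(K1)] Inequivalent pure states are at norm distance $2$. If $\varphi$ and $\psi$ are given by unit vectors $x$ and $y$ in one irreducible representation, then
$$\tau(\varphi,\psi):=|\langle x,y\rangle|^2=1-\|\varphi-\psi\|^2/4.$$
\item[(K2)] For every neighbourhood $V$ of $1$ in the unitary group there is $\delta>0$ such that $\|\varphi-\psi\|\le\delta$ implies $\psi\in V\cdot\varphi$.
\item[(K3)] If $\varphi$ is pure and $L=\{a:\varphi(a^*a)=0\}$, then $\ker\varphi=L+L^*$.
\end{enumerate}
By (K1), $\tau$ is $1$-Lipschitz for the norm in each variable, and $\tau(\varphi,v\cdot\varphi)=|\varphi(v)|^2$.

\begin{lemma}\label{product}
Let $\varphi_k\sim_A\psi_k$ be pure states, and suppose that both sequences converge weak$^*$ to a pure state $\varphi$. Then, for every unitary $v$,
$$\tau(\varphi_k,v\cdot\psi_k)-\tau(\varphi_k,\psi_k)\,\tau(\varphi,v\cdot\varphi)\to0.$$
\end{lemma}

\begin{proof}
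Represent $\varphi_k$ and $\psi_k$ by unit vectors $x_k$ and $y_k$ in an irreducible representation $\pi_k$. By (K3), $v-\varphi(v)1=a+b^*$ with $a,b\in L$. Hence
$$|\langle\pi_k(v)y_k,x_k\rangle-\varphi(v)\langle y_k,x_k\rangle|\le\psi_k(a^*a)^{1/2}+\varphi_k(b^*b)^{1/2}\to0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{states}]
Let $(v_j)$ be dense in the unitary group. The sets
$$R_j=\{(\varphi,\psi):\|\psi-v_j\cdot\varphi\|\le1/2\}$$
are weak$^*$ closed. By (K1) their union is $\sim_A$, which is therefore $F_\sigma$. Let $\theta$ be the reduction. Choose $C$ so that all the functions $b\mapsto\|\theta(b+z)-v_j\cdot\theta(b)\|$, for $z\in\Gamma$ and $j\in\N$, are also continuous on $C$.

Lemmas \ref{upper} and \ref{lower}, together with (K2), give $t$, a rational $\lambda\in(0,1]$, and $\delta>0$ such that, for all $b\in C_t$ and $z\in\Gamma_{|t|}$,
$$\|z\|\le3\lambda\Rightarrow\|\theta(b+z)-\theta(b)\|\le1,\qquad\|z\|\ge1\Rightarrow\|\theta(b+z)-\theta(b)\|>\delta.$$
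Write $\rho(b,z)=\tau(\theta(b),\theta(b+z))$. The first bound gives $\rho(b,z)\ge3/4$ when $\|z\|\le3\lambda$.

Let $\e\le2$, and suppose that $s_\e^NB_X\ne\emptyset$ for an integer $N$. Take $(D_i)_{i\le N}$ from Lemma \ref{system} with $n=|t|$. Put $M=\lceil3/(\lambda\e)\rceil$ and $\gamma=\delta^2/(4M^2)$. We claim that, for $b\in C_t$ and $z\in\lambda D_i$ with $i\ge1$, there are $b'\in C_t$ and $z'\in\lambda D_{i-1}$ with
$$\rho(b',z')\le(1-\gamma/2)\rho(b,z).$$

Choose $w_k$ and $b_k$ as in the proof of Theorem \ref{quant}, so that $z+w_k\in\lambda D_{i-1}$ and \eqref{step} holds. The states $\varphi_k=\theta(b_k)$ and $\psi_k=\theta(b_k+w_k)$ converge weak$^*$ to $\varphi=\theta(b)$, and $\tau(\varphi_k,\psi_k)\le1-\gamma$. Given $\kappa>0$, choose $v=v_j$ with $\|\theta(b+z)-v\cdot\varphi\|<\kappa$. By the choice of $C$, we also have $\|\theta(b_k+w_k+z)-v\cdot\psi_k\|<\kappa$ for large $k$. Lemma \ref{product} gives
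$$\limsup_k\rho(b_k,z+w_k)\le(1-\gamma)(\rho(b,z)+\kappa)+\kappa.$$
Since $\rho(b,z)>0$, a small $\kappa$ and a large $k$ prove the claim.

Start with $z=0\in\lambda D_N$ and apply the claim $N$ times. We obtain $3/4\le(1-\gamma/2)^N$, so $N\le1/\gamma\le100/(\delta\lambda\e)^2$. This is the required estimate.

The estimate excludes $\ell_p$ for $p>2$. For $p\le2$ and $A$ not of type I, we have $\R^\N/\ell_p\le_B\R^\N/\ell_2\le_B{\sim_A}$ by \cite{DH} and \cite{farah3}.
\end{proof}

\section{Symmetric bases and the Haar basis}

We use the following special case of Ding's lemma on additive reductions \cite[Lemma 4.2]{ding}. Let $F_n=\{0,1,1/2,\dots,1/(n+1)\}$, let $L$ be $\ell_1$ or $c_0$, and suppose that $\R^\N/L\le_B\R^\N/Y$ for a space $Y$ with a basis. Then there are an infinite $I\subseteq\N$, successive finite intervals $J_n$ for $n\in I$, and maps $H_n:F_n\to\R^{J_n}$ with $H_n(0)=0$, such that for all $a\in\prod_{n\in I}F_n$,
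\begin{equation}\label{additive}
\sum_{n\in I}H_n(a(n))\mbox{ converges in }Y\iff a\in L.
\end{equation}

\begin{proof}[Proof of Theorem \ref{examples}]
(1) The construction follows the method of Figiel--Johnson \cite{FJ} and Davis \cite{davis}. Let $T^*$ be Tsirelson's original space \cite{CS}. It is reflexive with a normalized $1$-unconditional basis, and any $N$ successive blocks $v_1,\dots,v_N$ supported beyond $N$ satisfy $\|\sum_iv_i\|\le2\max_i\|v_i\|$. For $x\in\R^\N$, put
$$\pi(x)(k)=2^{-k}\sup\Big\{\sum_{i\in A}|x(i)|:|A|=4^k\Big\}.$$
Let $Y=\{x:\pi(x)\in T^*\}$, with norm $\|\pi(x)\|_{T^*}$.

Boundedness of $\pi(x)$ implies $x\in c_0$. Hence, for $x\in Y$, the sequences $\pi(x-P_nx)$ tend to $0$ coordinatewise and are dominated by $\pi(x)$, so they tend to $0$ in norm. Thus the unit vectors form a symmetric basis of $Y$. It is boundedly complete, because $\pi(P_nx)$ increases to $\pi(x)$ and the basis of $T^*$ is boundedly complete. By Ding's theorem and \cite{hjorth}, or by Theorem 1.1 of \cite{ding} alone, $\R^\N/c_0\not\le_B\R^\N/Y$.

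We need one more property of $Y$. Let $(v_i)$ be bounded in $Y$ with $\|v_i\|_\infty\to0$. Then $\pi(v_i)\to0$ coordinatewise, so a subsequence of $(\pi(v_i))$ is a small perturbation of a block sequence. Since $\pi$ is subadditive, for every $N$ there are arbitrarily large $i_1<\dots<i_N$ with
\begin{equation}\label{flat}
\|v_{i_1}+\dots+v_{i_N}\|\le2\limsup_i\|v_i\|+1/N.
\end{equation}

Suppose that $\R^\N/\ell_1\le_B\R^\N/Y$. Enumerate $I$ as $(n_k)$, and put $h_k=H_{n_k}(1/(k+1))$ and $\mu(A)=\sum_{k\in A}1/(k+1)$. By \eqref{additive}, $\sum_{k\in A}h_k$ converges iff $\mu(A)<\infty$. Define
$$f(\delta)=\lim_{n\to\infty}\sup\Big\{\Big\|\sum_{k\in A}h_k\Big\|:A\subseteq[n,\infty)\mbox{ finite},\ \mu(A)\le\delta\Big\}.$$
Then $f(\delta)\to0$ as $\delta\to0$. Otherwise there would be successive sets of summable measure whose sums are bounded away from $0$. In particular $\|h_k\|\to0$.

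For large $N$, choose successive finite sets $A_i$ with $1/N\le\mu(A_i)\le2/N$, and apply \eqref{flat} to $v_i=\sum_{k\in A_i}h_k$. We obtain finite sets $B$, starting arbitrarily late, with $\mu(B)\ge1$ and $\|\sum_{k\in B}h_k\|\le2f(2/N)+1/N$. Letting $N$ grow, choose successive such sets $B_j$ with sums of norm at most $2^{-j}$. Their union has infinite measure and a convergent sum, a contradiction.

(2) We first show that $\R^\N/c_0\le_B\R^\N/Y$ forces $Y$ to contain $c_0$. There is $j$ such that $\|\sum_{n\in A}H_n(1/j)\|\le1$ for all finite $A\subseteq I$ starting sufficiently late. Otherwise we could choose successive counterexamples $A_j$ and put $a=1/j$ on $A_j$ and $a=0$ elsewhere, contradicting \eqref{additive}. For this $j$, the series $\sum_nH_n(1/j)$ diverges by \eqref{additive}, but its finite subsums are bounded. By the Bessaga--Pe\l czy\'nski theorem \cite{LT}, $Y$ contains $c_0$. The space $L_1$ does not.

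Every coefficient space is ${\bf\Pi}^0_3$, by the Cauchy criterion. The set of $\sigma\in2^{\N\times\N}$ having only finitely many $1$'s in each row is ${\bf\Pi}^0_3$-complete \cite[23.A]{kechris}. Let $I_i=(2^{-i-1},2^{-i}]$, let $r_j$ be the Rademacher functions, and put
$$f_l=\sum_{i\ge0}{\bf1}_{I_i}\prod_{i+2\le j\le l}(1+\sigma(i,j)r_j).$$
This is a nonnegative dyadic martingale, so it defines a Haar series. The coefficients depend continuously on $\sigma$, and the series converges iff $(f_l)$ converges in $L_1$.

We always have $\int_{I_i}f_l=|I_i|$. If each row has finitely many $1$'s, then $f_l$ is eventually constant in $l$ on each $I_i$, so $(f_l)$ converges. If row $i$ has infinitely many $1$'s, then $\|f_l-f_{l-1}\|_1\ge|I_i|$ infinitely often. So the coefficient space is ${\bf\Pi}^0_3$-complete.
\end{proof}

\section{Further remarks}

The converse of Theorem \ref{quant} fails, because Borel reducibility also sees finite dimensional structure. The $\ell_2$-sum of the finite dimensional James spaces has a Szlenk function of order $\e^{-2}$, but its relation is not reducible to $\R^\N/\ell_2$ \cite[Section 6]{ding}. By Theorem \ref{basis}, the next problem concerns the spaces alone.

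\begin{question}
For reflexive spaces $X$ and $Y$ with bases, is $\R^\N/X\le_B\R^\N/Y$ equivalent to the existence of some natural kind of nonlinear embedding of $X$ into $Y$?
\end{question}

Theorem \ref{bounded} needs some hypothesis beyond $F_\sigma$, as $\R^\N/\ell_\infty$ shows. Our proof uses the group action on the space of $F$ itself.

\begin{question}
Does Theorem \ref{bounded} hold for every $F_\sigma$ equivalence relation which is Borel reducible to some orbit equivalence relation?
\end{question}

Questions 7.3(I), 7.4 and 7.5 of \cite{ding} are not treated here. All numbering of \cite{ding} refers to its arXiv version.

\end{document}
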